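\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}^p}
\newcommand{\Rig}{\mathcal{R}}

\begin{document}

\title[Compactness by piecewise rigid modifications]{Compactness in $GSBV^p$ and $GSBD^p$ by piecewise rigid modifications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{variational fracture, free discontinuity problems, functions of bounded deformation, piecewise Korn inequality, $\Gamma$-convergence}
\subjclass[2020]{49J45, 49Q20, 74R10}

\begin{abstract}
We show that a sequence with bounded free discontinuity energies in $GSBV^p$ or $GSBD^p$ can be made to converge in measure, along a subsequence, by subtracting piecewise constant functions or piecewise infinitesimal rigid motions, respectively. The Dirichlet data and the bulk energy are unchanged, and the surface energy asymptotically does not increase. The result holds in every dimension, for every $p>1$, and with no upper bound on the bulk densities. It extends the theorem of Friedrich in $GSBV^p$ and the planar theorem of Friedrich and Solombrino in $GSBD^2$. The proof rests on a logarithmic Korn inequality and on a piecewise Korn--Poincar\'e inequality in arbitrary dimension.
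\end{abstract}

\maketitle

\section{Introduction}

In the variational theory of fracture of {\sc Francfort and Marigo} \cite{FM}, the state of a body $\Omega\subset\R^d$ is found by minimizing a sum of elastic and surface energy,
\begin{equation}\label{eq:E}
E(u)=\int_\Omega f(x,\A u)\,dx+\int_{J_u}g(x,[u],\nu_u)\,d\Hd .
\end{equation}
The jump set $J_u$ is the crack, $[u]$ its opening, and $\nu_u$ its normal. In finite elasticity $\A u=\nabla u$, and the energy space is $GSBV^p$. In linearized elasticity $\A u=e(u)=\frac12(\nabla u+\nabla u^T)$, and the energy space is $GSBD^p$.

A bound on \eqref{eq:E} does not control $u$ itself, because a part of the body that has broken off can be moved arbitrarily far at bounded cost. The compactness theorems of {\sc Ambrosio} \cite{Amb} and {\sc Dal Maso} \cite{DM} therefore assume an integral bound on $u$. Dirichlet conditions do not supply such a bound.

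In $GSBV^p$ this difficulty was resolved by {\sc Friedrich} \cite[Theorem 3.1]{Fr}. Given functionals $E_k$ and functions $u_k$ with bounded $E_k(u_k)$, he constructs modifications $y_k$ with the same boundary data which converge in measure along a subsequence and satisfy $E_k(y_k)\le E_k(u_k)+\frac1k$. The gradients are changed on a set of small measure. The bulk densities have $p$-growth from above and below. The surface densities lie between two positive constants and satisfy a monotonicity condition in $|[u]|$. {\sc Feldman and Stinson} \cite{FeSt} gave a different approach by concentration-compactness. {\sc Dal Maso and Toader} \cite{DT} and {\sc Donati} \cite{Do} adapted Friedrich's argument to energies with linear growth and degenerate surface terms. These arguments use the coarea formula, and so need control of the full gradient.

In $GSBD^p$, modifications of this kind were obtained by {\sc Friedrich and Solombrino} \cite{FrSo} for the Griffith energy in dimension two. Their proof uses the planar piecewise Korn inequality of \cite{FrK}, whose extension to higher dimensions was left open there. In arbitrary dimension, {\sc Chambolle and Crismale} \cite{CC1,CC2,CC3} proved convergence outside a set where $|u_k|\to\infty$ (see also \cite{AT}), and then convergence everywhere after subtracting rigid motions on a \emph{fixed} partition. The boundary of this partition need not lie in $J_{u_k}$, so the modified functions may have much larger energy. In \cite{CC2}, minimizers are instead obtained from a separate semicontinuity theorem, under structural assumptions on $f$ and $g$.

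The goal of this paper is to prove Friedrich's theorem in both settings, for all dimensions and all $p\in(1,\infty)$, with a stronger conclusion. In Theorem \ref{th:main} we find modifications $y_k=u_k-a_k$, where $a_k$ is piecewise constant or a piecewise infinitesimal rigid motion, such that
\[
\A y_k=\A u_k\ \text{ a.e.},\qquad E_k(y_k)\le E_k(u_k)+\tfrac1k,\qquad y_k\to u\ \text{ in measure}.
\]
Since the strain is not changed anywhere, the bulk densities need no upper bound and may take the value $+\infty$. The boundary data need only converge weakly. The monotonicity of $g$ is replaced by a condition on large openings, which cannot be omitted (Remark \ref{rem:sharp}). In $GSBV^p$ we also treat unbounded surface densities (Theorem \ref{th:unb}), including the whole class considered by {\sc Cagnetti, Dal Maso, Scardia, and Zeppieri} \cite{CDSZ}. We do not treat unbounded surface densities in $GSBD^p$, nor densities that degenerate at small openings.

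The main new tool is the \emph{logarithmic Korn inequality}
\begin{equation}\label{eq:LK}
\int_{\R^d}\frac{|\nabla u|}{1+|u|}\,dx\le C\Big(\int_{\R^d}|e(u)|^p\,dx+\Hd(J_u)+|\{u\ne0\}|\Big).
\end{equation}
By the coarea formula it implies that, on a logarithmic scale, most level sets of $|u|$ have almost all of their boundary in $J_u$. The closest earlier estimate is the bound in \cite{FrK} on the variation of truncations of $GSBD^2$ functions, which is derived from the planar theory by slicing. That bound is linear in the truncation level, and \eqref{eq:LK} amounts to summing it over all dyadic levels without loss. Our proof is direct. It combines the Korn inequality for small jump sets of {\sc Cagnetti, Chambolle, and Scardia} \cite{CCS} with the comparison of points along segments that avoid the crack, an idea used in \cite{CCF}. The lengths of these segments are averaged as in the mean distance of {\sc Davies} \cite{Da}.

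From \eqref{eq:LK} we deduce a piecewise Korn--Poincar\'e inequality in every dimension (Theorem \ref{th:PK}). Its partition runs almost entirely along cracks \emph{with large opening}, which allows us to handle densities depending on $[u]$. The pieces are found by region growing, a method we borrow from graph partitioning \cite{LR}. For $GSBD^p$ functions the gradient estimate is in $L^1$, whereas the planar result of \cite{FrK} gives $L^q$ for $q<p$.

Section \ref{sec:pre} collects notation and known results. Section \ref{sec:comp} states and proves the compactness theorems. Section \ref{sec:app} applies them to the existence of minimizers and to the convergence of minimum problems.

\section{Notation and preliminaries}\label{sec:pre}

\textbf{Basic notation:} We write $|P|$ for the Lebesgue measure of $P\subset\R^d$, $P^{(1)}$ for its points of density one, and $\partial^*P$ for its essential boundary. Inclusions between jump sets and boundaries hold up to $\Hd$-null sets. Matrices carry the Euclidean norm. The space $L^0$ of measurable functions carries the topology of convergence in measure. The exponent $p\in(1,\infty)$ is fixed.

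\textbf{Function spaces:} We treat two cases together.
\begin{itemize}
\item \emph{Gradient case:} $d,m\ge1$, $\A u=\nabla u$, $\X(\Omega)=GSBV^p(\Omega;\R^m)$, and $\Rig$ is the space of constant maps.
\item \emph{Symmetric case:} $m=d\ge2$, $\A u=e(u)$, $\X(\Omega)=GSBD^p(\Omega)$, and $\Rig$ is the space of affine maps with skew-symmetric gradient.
\end{itemize}
We call the elements of $\Rig$ \emph{rigid motions}. For the following facts see \cite{AFP,DFT,DM,CCS}. The set $\X$ is a vector space. Each $u\in\X$ has an approximate gradient a.e., and finite one-sided traces $\Hd$-a.e.\ on every rectifiable set. Extension by zero from a Lipschitz domain preserves $\X$. If $P$ has finite perimeter, then $u\chi_P\in\X$, with $\A(u\chi_P)=\chi_P\A u$ and $J_{u\chi_P}\subset(J_u\cap P^{(1)})\cup\partial^*P$. For $T>0$ we put
\[
J_u^T:=\{x\in J_u:\ |[u](x)|>T\}.
\]
For $u\in GSBD^p(\R^d)$, the slicing theorems \cite[Theorems 8.1, 9.1]{DM} give
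\begin{equation}\label{eq:slice}
(u(z)-u(x))\cdot(z-x)=\int_0^1 e(u)(x+t(z-x))\,(z-x)\cdot(z-x)\,dt
\end{equation}
for a.e.\ pair $(x,z)$ such that the segment $[x,z]$ does not meet $J_u$.

A sequence converging in measure satisfies the integral bound required in \cite[Theorem 4.36]{AFP} and \cite[Theorem 11.3]{DM}. These theorems thus yield the following.

\begin{theorem}\label{th:closure}
Let $\Omega$ be bounded and open, and let $y_k\in\X(\Omega)$ converge in measure to $u$, with $\|\A y_k\|_{L^p}+\Hd(J_{y_k})$ bounded. Then $u\in\X(\Omega)$, $\A y_k\rightharpoonup\A u$ in $L^p$, and $\Hd(J_u)\le\liminf_k\Hd(J_{y_k})$.
\end{theorem}

The next statement is \cite[Theorem 1.2]{CCS}, rescaled and combined with the isoperimetric inequality and the classical Korn--Poincar\'e inequality.

\begin{theorem}\label{th:CCS}
Let $Q\subset\R^d$ be a cube of side $r$ and $u\in GSBD^p(Q)$. There are a set $\omega_Q\subset Q$, a function $v_Q\in W^{1,p}(Q;\R^d)$ with $v_Q=u$ on $Q\setminus\omega_Q$, and $a_Q\in\Rig$ such that, with $C=C(d,p)$,
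\begin{gather*}
\Hd(\partial^*\omega_Q)+r^{-1}|\omega_Q|\le C\Hd(J_u\cap Q),\\
\int_Q\big(r^{-p}|v_Q-a_Q|^p+|\nabla v_Q-\nabla a_Q|^p\big)\,dx\le C\int_Q|e(u)|^p\,dx .
\end{gather*}
\end{theorem}

\textbf{Caccioppoli partitions:} A partition $(P_j)_j$ of $\Omega$ is a \emph{Caccioppoli partition} if the perimeters of the $P_j$ have finite sum. Its \emph{interface} is $\Gamma=\Omega\cap\bigcup_j\partial^*P_j$. By \cite[Theorem 4.17]{AFP}, $\Hd$-a.e.\ point of $\Omega\setminus\Gamma$ has density one for some $P_j$. For any disjoint sets of finite perimeter, $\Hd$-a.e.\ point lies in at most two of their essential boundaries. On a bounded Lipschitz domain, a sequence of Caccioppoli partitions ordered by volume, with interfaces of bounded measure, has a subsequence whose sets converge in measure to those of a Caccioppoli partition \cite[Theorem 4.19, Remark 4.20]{AFP}.

A \emph{piecewise rigid motion} is a function $a=\sum_ja_j\chi_{P_j}$ with $a_j\in\Rig$ and $(P_j)_j$ a Caccioppoli partition. It belongs to $\X$ and satisfies $\A a=0$. Outside $\Gamma$, the functions $u$ and $u-a$ have the same jump points and the same jumps, $\Hd$-a.e.

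\section{Compactness result in $GSBV^p$ and $GSBD^p$}\label{sec:comp}

\subsection{Formulation of the main compactness result}\label{sec:form}

Let $\Omega\subset\Omega'\subset\R^d$ be bounded Lipschitz domains. Fix positive constants $c_1,\dots,c_5$ with $c_3\ge1$, and a function $L:(0,\infty)^2\to(0,\infty)$. We consider Borel functions $f:\Omega'\times\R^{m\times d}\to[0,+\infty]$ and $g:\Omega'\times(\R^m\setminus\{0\})\times\mathbb S^{d-1}\to(0,\infty)$ which satisfy, for all arguments,
\begin{itemize}
\item[($f$)] (coercivity) $f(x,\xi)\ge c_1|\xi|^p-c_2$,
\item[($g1$)] (symmetry and lower bound) $g(x,\zeta,\nu)=g(x,-\zeta,-\nu)\ge c_4$,
\item[($g2$)] (upper bound) $g(x,\zeta,\nu)\le c_5$,
\item[($g3$)] (large openings) for all $R,\eps>0$,
\[
g(x,\zeta_1,\nu)\le g(x,\zeta_2,\nu)+\eps\qquad\text{if }|\zeta_1|\le R\text{ and }|\zeta_2|\ge L(R,\eps).
\]
\end{itemize}
Let $\mathcal E$ be the class of functionals on $L^0(\Omega';\R^m)$ that are given on $\X(\Omega')$ by \eqref{eq:E}, with $\Omega'$ in place of $\Omega$ and such densities, and that equal $+\infty$ elsewhere.

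\begin{theorem}[Compactness]\label{th:main}
In either the gradient or the symmetric case, let $(E_k)_k\subset\mathcal E$ and let $h_k\rightharpoonup h$ weakly in $W^{1,p}(\Omega';\R^m)$. Let $u_k\in\X(\Omega')$ satisfy $u_k=h_k$ on $\Omega'\setminus\overline\Omega$ and $\sup_kE_k(u_k)<\infty$.

Then, along a subsequence, there are piecewise rigid motions $a_k$ vanishing on $\Omega'\setminus\overline\Omega$ such that $y_k:=u_k-a_k$ satisfies
\begin{equation}\label{eq:main}
\A y_k=\A u_k\ \text{ a.e.},\qquad E_k(y_k)\le E_k(u_k)+\tfrac1k,\qquad \Hd(J_{y_k}\setminus J_{u_k})\le\tfrac1k ,
\end{equation}
and there is $u\in\X(\Omega')$ with $u=h$ on $\Omega'\setminus\overline\Omega$ such that
\begin{itemize}
\item[(i)] $y_k\to u$ in measure on $\Omega'$,
\item[(ii)] $\A y_k\rightharpoonup\A u$ weakly in $L^p(\Omega';\R^{m\times d})$,
\item[(iii)] $\Hd(J_u)\le\liminf_k\Hd(J_{y_k})\le\liminf_k\Hd(J_{u_k})$.
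\end{itemize}
\end{theorem}

The monotonicity condition in \cite{Fr} is
\begin{itemize}
\item[($g3'$)] $g(x,\zeta_1,\nu)\le g(x,\zeta_2,\nu)$ if $c_3|\zeta_1|\le|\zeta_2|$.
\end{itemize}
It implies ($g3$) with $L(R,\eps)=c_3R$, so the gradient case contains \cite[Theorem 3.1]{Fr}. The converse implication fails, as $g=2-(1+|\zeta|)^{-1}\sin^2|\zeta|$ shows. Under ($g3'$), the upper bound ($g2$) can be relaxed in the gradient case to
\begin{itemize}
\item[($g2'$)] $g(x,\zeta,\nu)\le c_5$ if $|\zeta|\le1$, and $g(x,\zeta_1,\nu)\le c_5\,g(x,\zeta_2,\nu)$ if $|\zeta_1|\le|\zeta_2|+1$.
\end{itemize}

\begin{theorem}[Unbounded surface densities]\label{th:unb}
In the gradient case, Theorem \ref{th:main} remains true if {\rm($g2$)} and {\rm($g3$)} are replaced by {\rm($g2'$)} and {\rm($g3'$)}.
\end{theorem}

Condition ($g2'$) allows exponential growth in $\zeta$. It holds, with a suitable constant, for the densities of \cite{CDSZ}, by their continuity, monotonicity, and growth assumptions.

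\begin{remark}\label{rem:sharp}
Condition ($g3$) cannot be omitted in either case. Let $d=m=2$, $\Omega=\Omega'=(0,1)\times(-1,1)$, $f=|\xi|^p$, $g=1+e^{-|\zeta|}$, and $u_k=(x_1+k)e_1\chi_{\{x_2>0\}}$. Suppose that $y_k=u_k-a_k$ satisfies \eqref{eq:main} and converges in measure. The first component of a rigid motion is constant on $\Sigma=(0,1)\times\{0\}$. Hence $[y_k]\cdot e_1-x_1$ takes countably many values on $\Sigma$, and $\Sigma\subset J_{y_k}$. The energy inequality then forces $|[y_k]|\to\infty$ in measure on $\Sigma$.

On the other hand, $\mathcal H^1(J_{a_k}\setminus\Sigma)\to0$. By the relative isoperimetric and trace inequalities, in each of the two squares $a_k$ equals one rigid motion outside a set whose area and trace on $\Sigma$ tend to zero. As $y_k$ converges in measure, the corresponding affine expressions for $y_k$ are bounded. So $[y_k]$ is bounded on most of $\Sigma$, a contradiction.
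\end{remark}

Section \ref{sec:PK} derives the piecewise Korn--Poincar\'e inequality from \eqref{eq:LK}, which is proved in Section \ref{sec:LK}. The proofs of Theorems \ref{th:main} and \ref{th:unb} follow in Section \ref{sec:proof}.

\subsection{Piecewise rigid configurations}\label{sec:PK}

\begin{theorem}[Piecewise Korn--Poincar\'e inequality]\label{th:PK}
Let $\Omega\subset\R^d$ be a bounded Lipschitz domain and $\theta\in(0,1)$. There is $C_\theta=C_\theta(\Omega,m,p)$ with the following property. Let $u\in\X(\Omega)$ and $T>0$, and set $M:=1+\Hd(J_u)+T^{-p}\|\A u\|^p_{L^p(\Omega)}$. Then there is a piecewise rigid motion $a$, with interface $\Gamma$, such that $v:=u-a\in SBV(\Omega;\R^m)$ and
\[
\Hd(\Gamma\setminus J_u^T)\le\theta M,\qquad \|v\|_{L^\infty(\Omega)}\le C_\theta T,\qquad \|\nabla v\|_{L^1(\Omega)}\le C_\theta TM .
\]
\end{theorem}

The choice $T=\|e(u)\|_{L^p}$ gives an estimate of the type proved for $d=2$ in \cite{FrK,FrSo}. The key ingredient is the following result, whose proof we postpone.

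\begin{theorem}[Logarithmic Korn inequality]\label{th:LK}
Let $d\ge2$ and let $u\in GSBD^p(\R^d)$ vanish outside a bounded set. Then \eqref{eq:LK} holds with $C=C(d,p)$. Moreover, $\Psi(u)\in SBV_{\rm loc}(\R^d)$ for every Lipschitz function $\Psi:\R^d\to\R$ that is constant outside a ball.
\end{theorem}

For $GSBV^p$ functions, with $\nabla u$ in place of $e(u)$, both assertions are elementary.

In the next three lemmas we fix a cube $Q_0$ and a function $u\in\X(\R^d)$ vanishing outside $Q_0$. Constants $C$ may depend on $Q_0$, $m$, and $p$. For Borel sets $B$ and sets $P\subset Q_0$ of finite perimeter, let
\[
\mu(B):=\Hd(J_u\cap B)+\int_B|\A u|^p\,dx,\qquad G(P):=\mu(P^{(1)})+\Hd(\partial^*P).
\]
The isoperimetric inequality gives $|P|\le CG(P)$. Applying \eqref{eq:LK} to $(u-a)\chi_P$, we therefore get
\begin{equation}\label{eq:LKloc}
\int_P\frac{|\nabla u-\nabla a|}{1+|u-a|}\,dx\le CG(P)\qquad\text{for all }a\in\Rig .
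\end{equation}

\begin{lemma}[Level sets]\label{lem:coarea}
Let $U\subset Q_0$ have finite perimeter, let $a\in\Rig$, and let $\psi\ge0$ be Lipschitz with constant $\ell$. Set $\varphi:=\max\{\log(1+|u-a|),\psi\}$. Then $\{\varphi<s\}$ has locally finite perimeter for a.e.\ $s$. For every $s>0$ and every set $V$ of finite perimeter with $U\cap\{\varphi<s\}\subset V\subset Q_0$,
\[
\int_0^s\Hd\big((U^{(1)}\cap\partial^*\{\varphi<\sigma\})\setminus J_u^1\big)\,d\sigma\le CG(V)+\ell|V| .
\]
\end{lemma}

\begin{proof}
Theorem \ref{th:LK}, applied to $(u-a)\chi_B$ for large balls $B$, shows that $\varphi_s:=\min\{\varphi,s\}\in SBV_{\rm loc}$. By the coarea formula, the integral equals $|D\varphi_s|(U^{(1)}\setminus J_u^1)$. The absolutely continuous part is at most $\int_V|\nabla\varphi|\,dx\le CG(V)+\ell|V|$, by \eqref{eq:LKloc}. At $\Hd$-a.e.\ jump point of $\varphi_s$ in $U^{(1)}\setminus J_u^1$, the function $u$ jumps as well, and $|[\varphi_s]|\le|[u]|\le1$. One trace of $\varphi_s$ is smaller than $s$ there, so the point lies in $V^{(1)}\cup\partial^*V$. Hence the jump part is at most $G(V)$.
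\end{proof}

We next split $Q_0$ into cells in which the energy has bounded upper density.

\begin{lemma}[Cells]\label{lem:cells}
Let $d\ge2$. For $\Lambda\ge\Lambda_0(d)$ there is a Caccioppoli partition $\mathcal W$ of $Q_0$ such that
\[
\Hd\Big(\bigcup\nolimits_{W\in\mathcal W}\partial^*W\setminus\partial Q_0\Big)\le\frac{C}{\Lambda}\mu(Q_0),\qquad G(W\cap B_\rho)\le C\Lambda\rho^{d-1}
\]
for all $W\in\mathcal W$ and all balls $B_\rho$ of radius $\rho$.
\end{lemma}

\begin{proof}
We use the half-open dyadic subcubes $Q$ of $Q_0$, and denote their sides by $r_Q$. Call $Q$ \emph{heavy} if $\mu(Q)>\Lambda r_Q^{d-1}$. The upper $(d-1)$-density of $\mu$ is at most $1$ at $\mu$-a.e.\ point \cite[Theorems 2.56, 2.83]{AFP}. For $\Lambda_0\ge2$ large, $\mu$-a.e.\ point therefore lies in only finitely many heavy cubes. Choose $n$ such that the union of the heavy cubes of generation greater than $n$ has measure at most $\mu(Q_0)/2$. Call the maximal cubes of this family \emph{holes}, and declare them \emph{selected}.

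For a cube $Q$ not contained in a hole, put
\[
\mathsf m(Q):=\mu\Big(Q\setminus\bigcup Q'\Big)+\sum r_{Q'}^{d-1},
\]
where $Q'$ runs over the maximal selected cubes strictly contained in $Q$. For $j=n,n-1,\dots,1$ in turn, select the cubes of generation $j$ with $\mathsf m(Q)>\Lambda r_Q^{d-1}$. Then
\begin{equation}\label{eq:m}
\mathsf m(Q)\le2\Lambda r_Q^{d-1}\qquad\text{for all $Q$ not contained in a hole}.
\end{equation}
Indeed, in generations greater than $n$ such a cube is not heavy, and $\mathsf m(Q)\le\mu(Q)$. In the other generations, each of the $2^d$ children contributes at most $\Lambda(r_Q/2)^{d-1}$ to $\mathsf m(Q)$, whether it is selected or not. Summing the inequalities that define the selected cubes gives
\[
\Lambda\sum_{Q\text{ selected}}r_Q^{d-1}\le\mu(Q_0)+\sum_{Q\text{ selected}}r_Q^{d-1}.
\]
The sum is finite, and hence at most $2\mu(Q_0)/\Lambda$.

To $Q_0$, and to each selected cube that is not a hole, we associate the cell $W$ obtained by removing from it all smaller selected cubes. Let $Q$ be dyadic. If $W\cap Q$ is nonempty, it consists of a cube $\tilde Q\subset Q$, not contained in a hole, minus the selected cubes strictly inside $\tilde Q$. So \eqref{eq:m} gives $G(W\cap Q)\le C\Lambda r_Q^{d-1}$. Covering $B_\rho\cap Q_0$ by at most $2^d$ dyadic cubes of side at most $4\rho$ yields the bound for balls.

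Now repeat the construction with each hole in place of $Q_0$, and iterate. The total $\mu$-measure of the holes is at least halved at each stage. Thus $\sum r_Q^{d-1}\le4\mu(Q_0)/\Lambda$, the sum running over the cubes selected at all stages. In particular, the cells cover $Q_0$ up to a Lebesgue null set, and their boundaries satisfy the stated estimate.
\end{proof}

\begin{lemma}[Extraction of one piece]\label{lem:piece}
In the symmetric case, let $W$ be a cell from Lemma \ref{lem:cells} and let $\vartheta>0$. There is $S=S(\vartheta,\Lambda,Q_0,p)$ with the following property. Every set $U\subset W$ of finite perimeter with $|U|>0$ contains a set $P$ of finite perimeter with $|P|>0$ such that, for some $a\in\Rig$,
\[
|u-a|\le e^S\ \text{ on }P,\qquad \Hd\big((U^{(1)}\cap\partial^*P)\setminus J_u^1\big)\le\vartheta G(P).
\]
\end{lemma}

\begin{proof}
Let $r$ be the supremum of $|P|/G(P)$ over all $P\subset U$ with finite perimeter and positive measure. Then $0<r\le C$. Choose $P_0\subset U$ with $rG(P_0)\le2|P_0|$ and $|P_0|>0$.

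\emph{Step 1 (Initial set).} Apply Theorem \ref{th:CCS} to $u\chi_{P_0}$ in each cube $Q$ of a grid of side $\rho=\kappa r$, where $\kappa\le d^{-1/2}$. Let $P'$ be the union of the sets $\{x\in P_0\cap Q:\ |u(x)-a_Q(x)|\le1\}$. Then
\[
|P_0\setminus P'|\le C(\rho+\rho^p)G(P_0)\le C\rho G(P_0).
\]
By the relative isoperimetric inequality, the cubes with $|P_0\cap Q|\le|Q|/2$ contain a part of $P_0$ of measure at most $C\rho G(P_0)$. Suppose that $|P'\cap Q|<|Q|/4$ for all $Q$. Then $|P_0\cap Q|\le2|(P_0\setminus P')\cap Q|$ in the remaining cubes, and so $|P_0|\le C\rho G(P_0)\le2C\kappa|P_0|$. This is false once $\kappa=\kappa(Q_0,p)$ is small. Hence some cube $Q$, with center $x_0$, satisfies $|P'\cap Q|\ge\rho^d/4$. Put $a:=a_Q$.

\emph{Step 2 (Growth).} Let $\varphi:=\max\{\log(1+|u-a|),|x-x_0|/r\}$ and $U_s:=U\cap\{\varphi<s\}$. Define
\[
c(s):=\Hd\big((U^{(1)}\cap\partial^*U_s)\setminus J_u^1\big),\qquad F(s):=\int_0^sc(\sigma)\,d\sigma .
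\]
For $s\ge1$ we have $P'\cap Q\subset U_s\subset W\cap B_{sr}(x_0)$. By the definition of $r$,
\[
G(U_s)\ge|U_s|/r\ge\kappa^dr^{d-1}/4\qquad\text{for a.e.\ }s\ge1 .
\]
We apply Lemma \ref{lem:coarea} with $\ell=1/r$, first for $V=U_s$ and then for $V=W\cap B_{sr}(x_0)$. This gives
\[
F(s)\le C_1G(U_s)\ \text{ for a.e.\ }s\ge1,\qquad F(s)\le C\Lambda s^dr^{d-1}\ \text{ for all }s\ge1,
\]
with $C_1=C_1(Q_0,p)$. Suppose that $c(s)>\vartheta G(U_s)$ for a.e.\ $s\in(1,S)$. Then $F(2)\ge\vartheta\kappa^dr^{d-1}/4$ and $F'\ge\vartheta F/C_1$ a.e.\ in $(2,S)$. Therefore
\[
\tfrac14\vartheta\kappa^de^{\vartheta(S-2)/C_1}\le C\Lambda S^d ,
\]
which fails for large $S$. For such $S$, the set $P=U_s$ has the required properties for some $s\in(1,S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:PK}]
Replacing $u$ by $u/T$, we may assume that $T=1$.

\emph{Gradient case.} We use the standard level set argument, as in \cite{Amb,FrK}. For each component $u_i$, the coarea formula gives
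\[
\int_\R\Hd\big((\Omega\cap\partial^*\{u_i>t\})\setminus J_u^1\big)\,dt\le\|\nabla u\|_{L^1}+\Hd(J_u)\le CM .
\]
Given $N>0$, there is thus $\tau_i\in(0,N)$ such that the sum of the integrand over $t\in\tau_i+N\Z$ is at most $CM/N$. Partition $\Omega$ into the sets $\{u\in b+(0,N]^m\}$, $b\in\tau+N\Z^m$, and put $a=b$ on each of them. The claim follows with $N=mC/\theta$.

\emph{Symmetric case.} Extend $u$ by zero, and choose a cube $Q_0$ containing $\overline\Omega$ in its interior. Then $\mu(Q_0)\le CM$. Let $\vartheta\le1/4$, and let $W$ be a cell. Consider families $(P_j)_j$ of disjoint subsets of $W$, of finite perimeter and positive measure, such that $|u-a_j|\le e^S$ on $P_j$ for some $a_j\in\Rig$. Call such a family \emph{admissible} if
\[
c:=\Hd\Big(\big(W^{(1)}\cap\bigcup\nolimits_j\partial^*P_j\big)\setminus J_u^1\Big)<\infty\qquad\text{and}\qquad c\le\vartheta\sum\nolimits_jG(P_j).
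\]
Almost every point lies in at most two of the sets $\partial^*P_j$, so $\sum_jG(P_j)\le3G(W)+2c$. Every admissible family therefore satisfies
\begin{equation}\label{eq:adm}
c\le6\vartheta G(W),\qquad\sum\nolimits_jG(P_j)\le6G(W).
\end{equation}
The union of a chain of admissible families is countable, and it is admissible by \eqref{eq:adm} and monotone convergence. By Zorn's lemma there is a maximal admissible family.

The set $U:=W\setminus\bigcup_jP_j$ has finite perimeter, and $W^{(1)}\cap\partial^*U\subset\bigcup_j\partial^*P_j$. If $|U|>0$, adjoin the set $P$ of Lemma \ref{lem:piece}. This increases $c$ by at most $\vartheta G(P)$, contradicting maximality. So the family partitions $W$.

Collect the pieces of all cells and intersect them with $\Omega$. Since $\sum_WG(W)\le CM$, Lemma \ref{lem:cells} and \eqref{eq:adm} give a Caccioppoli partition with
\[
\Hd(\Gamma\setminus J_u^1)\le C(\vartheta+\Lambda^{-1})M .
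\]
Choose $\vartheta$ and $\Lambda$ so that this is at most $\theta M$. With $a:=\sum_ja_j\chi_{P_j}$ we have $|v|\le e^S$. Summing \eqref{eq:LKloc} over the pieces gives $\|\nabla v\|_{L^1}\le C(1+e^S)M$. Finally, $v$ is a bounded function in $GSBD^p$, so $v\in SBV$ by Theorem \ref{th:LK}.
\end{proof}

\subsection{Logarithmic Korn inequality}\label{sec:LK}

The idea is as follows. Where $|\nabla u|/(1+|u|)$ is large, the body rotates quickly about a nearby axis. If most lines through such a point meet the crack soon on both sides, its contribution is bounded by $\Hd(J_u)$. Otherwise the same rotation persists on a much larger set. Since the axis has codimension two, the contribution of its neighborhood is then a small fraction of that of the larger set, and can be absorbed.

\begin{proof}[Proof of Theorem \ref{th:LK}]
Here $C$ depends only on $d$ and $p$. Put $M:=\|e(u)\|_{L^p}^p+\Hd(J_u)$ and
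\[
H:=\frac{|\nabla u|}{1+|u|},\qquad D(s):=|\{H\ge1/s\}| .
\]
Then $D\le|\{u\neq0\}|$ and $\int H\,dx=\int_0^\infty D(s)s^{-2}\,ds$. To ensure measurability below, let $J$ be a $\sigma$-compact subset of $J_u$ of full measure. Almost every line avoids $J_u\setminus J$.

\emph{Step 1 (Short segments).} Let $\ell(x,\xi)\in[0,\infty]$ be the length of the maximal segment through $x$ in direction $\xi\in\mathbb S^{d-1}$ that avoids $J$. On a line with finitely many points of $J$, each bounded segment contributes $1$ to the integral of $1/\ell$. By Fubini's theorem and the area formula,
\[
\int_{\R^d}\frac{dx}{\ell(x,\xi)}\le\Hd(J)\qquad\text{for every }\xi .
\]
Let $S_R$ be the set of $x$ such that $\ell(x,\xi)\le2R$ for at least half of the directions. Chebyshev's inequality and Fubini's theorem give
\begin{equation}\label{eq:SR}
\int_0^\infty|S_R|\,R^{-2}\,dR\le4M .
\end{equation}
Call $(x,z)$ a \emph{free pair} if $|x-z|<R$ and $[x,z]\cap J=\emptyset$. If $x\notin S_R$, then $(x,z)$ is free for at least a quarter of the points $z\in B_R(x)$.

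\emph{Step 2 (Approximation at a smaller scale).} Let $\lambda\ge32d$ be a constant to be fixed later, and set
\[
\gamma:=\frac{p-1}{4p},\qquad r:=R^{1+\gamma},\qquad\eta:=Rr^{-1/p}.
\]
We consider $R\le R_\lambda$, where $R_\lambda\in(0,1)$ is chosen so that $R_\lambda^{\gamma/2}\le\lambda^{-2}$. Then $\sqrt d\,r<R$ and $\eta\le R^{3\gamma}\le1$. In particular,
\begin{equation}\label{eq:eta}
\eta^{1/2}R/r\le R^{\gamma/2}\le\lambda^{-2}.
\end{equation}
Apply Theorem \ref{th:CCS} in each cube $Q$ of a grid of side $r$, and write $A_Q=\nabla a_Q$. Call $x\in Q$ \emph{regular} if
\[
|u(x)-a_Q(x)|\le\eta\qquad\text{and}\qquad|\nabla u(x)-A_Q|\le\eta/R .
\]
Since $(r/\eta)^p\le(R/\eta)^p=r$, the set $N$ of nonregular points satisfies $|N|\le CrM$. Moreover, by \eqref{eq:slice}, Jensen's inequality, and Chebyshev's inequality, all free pairs outside a set of $2d$-dimensional measure $CR^drM$ satisfy
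\begin{equation}\label{eq:pair}
|(u(x)-u(z))\cdot(x-z)|\le\eta R .
\end{equation}

Let $Q,Q'$ be cubes at distance less than $R$, let $x_Q$ be the center of $Q$, and put $b:=a_Q-a_{Q'}$. Call $Q'$ \emph{compatible} with $Q$ if $|b|\le1$ on $B_{2R}(x_Q)$. We claim that, if $Q'$ is not compatible with $Q$, then
\begin{equation}\label{eq:incomp}
\big|\{(x,z)\in(Q\setminus N)\times(Q'\setminus N):\ |x-z|<R\text{ and \eqref{eq:pair} holds}\}\big|\le C\lambda^{-2}|Q||Q'| .
\end{equation}
Indeed, $(a_{Q'}(x)-a_{Q'}(z))\cdot(x-z)=0$, so such pairs satisfy $|b(x)\cdot(x-z)|\le3\eta R$. As $b$ is affine, $\sup_Q|b|\ge r/(CR)$. Hence the points $x\in Q$ with $|b(x)|\le\eta^{1/2}$ fill a fraction at most $C\eta^{1/2}R/r$ of $Q$. For any other $x$, the point $z$ must lie in a slab of width $6\eta^{1/2}R$, which fills a fraction at most $C\eta^{1/2}R/r$ of $Q'$. Now \eqref{eq:incomp} follows from \eqref{eq:eta}.

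\emph{Step 3 (Counting free pairs).} Define
\[
Y:=\{H\ge\lambda/R\}\setminus(N\cup S_R),\qquad Z:=\{H\ge1/(4R)\}.
\]
If $x\in Y\cap Q$, regularity gives $|A_Q|\ge\lambda(1+|u(x)|)/(2R)$, and hence $\lambda(1+|a_Q(x)|)\le4R|A_Q|$. Let $Q'$ be compatible with $Q$. Then $|A_Q-A_{Q'}|\le\sqrt d/R\le|A_Q|/2$, so that
\begin{equation}\label{eq:tube}
\lambda(1+|a_{Q'}(x)|)\le16R|A_{Q'}| .
\end{equation}
In particular $R|A_{Q'}|\ge2$. For regular $z\in Q'$ with $|z-x|<R$, we deduce
\[
1+|u(z)|\le2+|a_{Q'}(x)|+R|A_{Q'}|\le2R|A_{Q'}|,\qquad|\nabla u(z)|\ge|A_{Q'}|/2 .
\]
Thus $z\in Z$. Taking $Q'=Q$, we see that every cube meeting $Y$ is contained in $Z\cup N$.

By Step 1, the free pairs $(x,z)$ with $x\in Y$ have measure at least $|Y||B_R|/4$. Denote the cubes of $x$ and $z$ by $Q$ and $Q'$. There are three types of such pairs.
\begin{itemize}
\item[(a)] $z\in N$, or \eqref{eq:pair} fails. These have measure at most $CR^drM$.
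\item[(b)] $z\notin N$, \eqref{eq:pair} holds, and $Q'$ is not compatible with $Q$. Summing \eqref{eq:incomp} over the cubes $Q$ meeting $Y$ bounds their measure by $C\lambda^{-2}R^d(|Z|+|N|)$.
\item[(c)] $z\notin N$ and $Q'$ is compatible with $Q$. Then $z\in Z$, and $x\in B_R(z)$ satisfies \eqref{eq:tube}. The skew-symmetric matrix $A_{Q'}\neq0$ has two singular values of size at least $|A_{Q'}|/\sqrt d$. So $x$ lies within distance $CR/\lambda$ of an affine subspace of codimension two that depends only on $z$. These pairs have measure at most $C\lambda^{-2}R^d|Z|$.
\end{itemize}
It follows that $|Y|\le C\lambda^{-2}|Z|+CrM$, and hence
\begin{equation}\label{eq:goodl}
D(R/\lambda)\le|S_R|+C\lambda^{-2}D(4R)+CR^{1+\gamma}M\qquad\text{for }R\le R_\lambda ,
\end{equation}
with $C$ independent of $\lambda$.

\emph{Step 4 (Absorption).} For small $\rho>0$, let $I_\rho:=\int_\rho^\infty D(s)s^{-2}\,ds<\infty$. Multiply \eqref{eq:goodl} by $R^{-2}$ and integrate over $(\lambda\rho,R_\lambda)$. With \eqref{eq:SR} we obtain
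\[
\lambda^{-1}I_\rho\le R_\lambda^{-1}|\{u\ne0\}|+4C\lambda^{-2}I_\rho+C'M ,
\]
where $C'=C'(d,p)$. Choose $\lambda\ge8C$, absorb the middle term, and let $\rho\to0$. This proves \eqref{eq:LK}.

\emph{Step 5 (Regularity of compositions).} For a grid of side $r$, let $\omega^r:=\bigcup_Q\omega_Q$. Then $\Hd(\partial^*\omega^r)\le CM$ and $|\omega^r|\le CrM$. The functions
\[
\phi_r:=\Psi(u)\chi_{\R^d\setminus\omega^r}=\sum\nolimits_Q\Psi(v_Q)\chi_{Q\setminus\omega_Q}
\]
belong to $SBV_{\rm loc}$, are uniformly bounded, and converge to $\Psi(u)$ in $L^1$ as $r\to0$. Their gradients are dominated by $C_\Psi H\in L^1$, and so are equi-integrable. Almost every jump point of $\phi_r$ outside $\partial^*\omega^r$ is a point of density zero for $\omega^r$, lying on a common face of two cubes $Q,Q'$. There the traces of $v_Q$ and $v_{Q'}$ differ, and they are the one-sided approximate limits of $u$. Thus $J_{\phi_r}\subset J_u\cup\partial^*\omega^r$. The closure theorem \cite[Theorem 4.7]{AFP} yields $\Psi(u)\in SBV_{\rm loc}$.
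\end{proof}

\subsection{Proofs of Theorems \ref{th:main} and \ref{th:unb}}\label{sec:proof}

Put $w_k:=u_k-h_k$. This function has the same jumps as $u_k$ and vanishes on $\Omega'\setminus\overline\Omega$. By ($f$) and ($g1$) there is $M$ such that
\[
1+\|\A w_k\|_{L^p}^p+\Hd(J_{u_k})+E_k(u_k)\le M\qquad\text{for all }k .
\]
In this subsection, $C$ may depend on $M$, $\Omega'$, $m$, $p$, and $c_5$, but not on $k$ or $\eps$. We first identify the limit. The following decomposition is known from \cite{CC2,FeSt}; we derive it from Theorem \ref{th:PK}.

\begin{lemma}[Limiting partition]\label{lem:prof}
Along a subsequence, there are a finite or countable measurable partition $(\Omega_j)_{j\ge0}$ of $\Omega'$, a function $w\in L^0(\Omega';\R^m)$, and $b_k^j\in\Rig$ with $b_k^0=0$, such that
\[
w_k-b_k^j\to w\ \text{ in measure on }\Omega_j,\qquad|b_k^i-b_k^j|\to\infty\ \text{ in measure on }\Omega'\ \text{ for }i\ne j .
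\]
\end{lemma}

\begin{proof}
Theorem \ref{th:PK} with $T=1$ and $\theta=1/2$ gives $w_k=v_k+\sum_{i\ge1}a_k^i\chi_{P_k^i}$. Here $(v_k)_k$ is bounded in $BV$, and the interfaces have bounded measure. Order the pieces by volume. Along a subsequence, $v_k\to v$ in $L^1$ and $P_k^i\to P^i$ in measure, where $(P^i)_i$ is a partition. Thus $w_k-a_k^i\to v$ in measure on $P^i$. Put $a_k^0:=0$ and $P^0:=\emptyset$.

By a diagonal argument, each difference $a_k^i-a_k^{i'}$ either converges in the finite-dimensional space $\Rig$ or tends to infinity in norm. In the second case it tends to infinity in measure, since a nonzero affine map vanishes only on a null set. Convergence defines an equivalence relation on the indices. Choose one sequence $(b_k^j)_k$ from each class, taking $b_k^0=a_k^0$, and let $\Omega_j$ be the union of the sets $P^i$ of that class. On $P^i\subset\Omega_j$, set $w:=v+\lim_k(a_k^i-b_k^j)$.
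\end{proof}

For both theorems it suffices to prove the following. For each $\eps\in(0,1)$ and all large $k$, there is a piecewise rigid motion $a_k$, vanishing on $\Omega'\setminus\overline\Omega$, such that $y_k=u_k-a_k$ satisfies
\begin{equation}\label{eq:goal}
\begin{gathered}
E_k(y_k)\le E_k(u_k)+C\eps,\qquad\Hd(J_{y_k}\setminus J_{u_k})\le C\eps,\\
|\{|y_k-h_k-w|>\eps\}|\le C\eps .
\end{gathered}
\end{equation}
Indeed, a diagonal argument then gives \eqref{eq:main} and (i) with $u:=w+h$. The boundary condition passes to the limit, and Theorem \ref{th:closure} gives $u\in\X(\Omega')$, (ii), and (iii). Since $\A y_k=\A u_k$, only the surface energy has to be estimated in \eqref{eq:goal}.

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\sigma_k$ be the image of the measure $\Hd$, restricted to $J_{u_k}$, under the map $|[u_k]|$. Along a subsequence, $\sigma_k$ converges vaguely on $[0,\infty)$ to a finite measure $\sigma$. Fix $\eps$. Choose $N$ and $T\ge1$ such that
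\[
\sigma([T,\infty))<\eps,\qquad|\Omega'\setminus Z|<\eps,\qquad\text{where }Z:=\{|w|<T\}\cap\bigcup\nolimits_{j\le N}\Omega_j .
\]

\emph{Step 1 (Construction).} For $0\le j\le N$, extend $w_k/T$ by zero and apply Lemma \ref{lem:coarea} to it, with $a=b_k^j/T$, $\psi=0$, and $U=V=\Omega'$. The integral there is at most $C$ for every $s$. Hence there is a level $s\in(1,2+C(N+1)/\eps)$ for which
\[
B_k^j:=\big\{x\in\Omega':\ \log(1+|w_k-b_k^j|/T)<s\big\}
\]
has finite perimeter and satisfies $\Hd((\Omega'\cap\partial^*B_k^j)\setminus J^T_{u_k})\le\eps/(N+1)$. This set contains $\{|w_k-b_k^j|\le T\}$. Let $a_k'$ be the piecewise rigid motion that Theorem \ref{th:PK} provides for $w_k$, $T$, and $\theta=\eps$. Define
\[
a_k:=b_k^j\ \text{ on }B_k^j\setminus\bigcup\nolimits_{i<j}B_k^i\quad(0\le j\le N),\qquad a_k:=a_k'\ \text{ elsewhere}.
\]
This is a piecewise rigid motion. It vanishes on $B_k^0\supset\Omega'\setminus\overline\Omega$. Its interface $\Gamma_k$ is contained in the union of that of $a_k'$ and the sets $\partial^*B_k^j$. Consequently,
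\begin{equation}\label{eq:constr}
\Hd(\Gamma_k\setminus J_{u_k}^T)\le C\eps,\qquad\|w_k-a_k\|_{L^\infty}\le R ,
\end{equation}
where $R$ depends on $\eps$, $N$, and $T$, but not on $k$. This gives the second estimate in \eqref{eq:goal}. By Lemma \ref{lem:prof}, for $j\le N$ we have $a_k=b_k^j$ on $Z\cap\Omega_j$ outside a set of measure tending to zero. This gives the third estimate for large $k$.

\emph{Step 2 (Surface energy).} Let $T':=\max\{T,L(2R,\eps)\}$. Since
\[
\limsup\nolimits_k\sigma_k([T,T'])\le\sigma([T,T'])<\eps ,
\]
\eqref{eq:constr} yields $\Hd(\Gamma_k\setminus J_{u_k}^{T'})\le C\eps$ for large $k$. By ($g2$), this set contributes at most $C\eps$ to $E_k(y_k)$. Outside $\Gamma_k$, the jumps of $y_k$ and $u_k$ agree. On $\Gamma_k\cap J_{u_k}^{T'}\cap J_{y_k}$ we may take $\nu_{y_k}=\nu_{u_k}$, and we have $|[y_k]|=|[w_k-a_k]|\le2R$. There ($g3$) gives
\[
g_k(x,[y_k],\nu_{y_k})\le g_k(x,[u_k],\nu_{u_k})+\eps ,
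\]
where $g_k$ is the surface density of $E_k$. Integration proves the first estimate in \eqref{eq:goal}.
\end{proof}

For unbounded densities, a new crack is expensive unless its opening is bounded. We therefore spread the translation over many small jumps, by discretizing a Lipschitz truncation. The truncation level is chosen by averaging, as in \cite[Lemma 4.1]{CDSZ}.

\begin{proof}[Proof of Theorem \ref{th:unb}]
Let $\mu_k$ be the measure $g_k(x,[u_k],\nu_{u_k})\Hd$ restricted to $J_{u_k}$. Its mass is at most $M$. Fix $\eps$, and put $n:=\lceil1/\eps\rceil$ and $\lambda:=c_3+3$. In what follows $j$ ranges over $0,\dots,N$.

\emph{Step 1 (Parameters).} Fix $n$ numbers $\delta\in(0,1/(4\sqrt m)]$ for which the intervals $(\eps\delta,c_3\sqrt m\,\delta]$ are disjoint, and let $\delta_*$ be the smallest. For each $k$, choose one of them with
\begin{equation}\label{eq:ex1}
\mu_k\big(\{\eps\delta<|[u_k]|\le c_3\sqrt m\,\delta\}\big)\le\eps M .
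\end{equation}
Choose $N$ and $T\ge2$ such that $Z:=\{|w|<T/2\}\cap\bigcup_{j}\Omega_j$ satisfies $|\Omega'\setminus Z|<(\eps\delta_*)^{p/(p-1)}$. For large $k$, the balls of radius $(2\lambda)^nT$ around the points $b_k^j\in\R^m$ are disjoint. Each jump point has two traces, so some $t\in\{(2\lambda)^iT:\ 0\le i<n\}$ satisfies
\begin{equation}\label{eq:ex2}
\mu_k\big(\{t/2\le|w_k^\pm-b_k^j|<\lambda t\text{ for some $j$ and some sign}\}\big)\le2\eps M .
\end{equation}

\emph{Step 2 (Construction).} Define a $1$-Lipschitz map $\Phi:\R^m\to\R^m$ by
\[
\Phi(z):=\min\Big\{1,\frac{2t}{|z-b_k^j|}-1\Big\}(z-b_k^j)\quad\text{on }B_{2t}(b_k^j),\qquad\Phi:=0\quad\text{elsewhere}.
\]
Take a grid of side $\delta$ in $\R^m$, and let $\pi(z)$ be the center of the cube containing $z$. Put
\[
a_k:=\pi(w_k)-\Phi(\pi(w_k)).
\]
By the coarea formula, for a.e.\ translation of the grid the preimages of the cubes under $w_k$ form a Caccioppoli partition. Call its interface $\Gamma_k$. The function $y_k=u_k-a_k$ has the following properties.
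\begin{itemize}
\item[(a)] Where $|w_k-b_k^j|<3t/4$, we have $a_k=b_k^j$.
\item[(b)] Where $|w_k-b_k^j|>3t$ for all $j$, we have $|y_k-h_k|\le\sqrt m\,\delta/2$.
\item[(c)] Everywhere $|y_k-h_k-\Phi(w_k)|\le\sqrt m\,\delta\le1/4$. Hence $|[y_k]|\le|[u_k]|+1/2$ on $J_{y_k}$, with $[u_k]=0$ outside $J_{u_k}$.
\end{itemize}
By (a), $a_k=0$ on $\Omega'\setminus\overline\Omega$, and the third estimate in \eqref{eq:goal} holds for large $k$.

Let $O_k$ be the set of points at which $w_k$ has an approximate limit lying outside all balls $B_{t/2}(b_k^j)$. By (a), $J_{y_k}\setminus J_{u_k}\subset\Gamma_k\cap O_k$. Lemma \ref{lem:prof} gives $|O_k|\le(\eps\delta_*)^{p/(p-1)}$ for large $k$. By the coarea formula and H\"older's inequality, the mean of $\Hd(\Gamma_k\cap O_k)$ over all translations of the grid is at most
\[
C\delta^{-1}\int_{O_k}|\nabla w_k|\,dx\le C\eps .
\]
Let $\Sigma_k$ be the set of jump points with $|[u_k]|\le\eps\delta$ at which the traces $w_k^\pm$ do not lie in the same open grid cube. The mean of $\Hd(\Sigma_k)$ is at most $m\eps M$. Fix a translation for which both quantities are at most $C\eps$. This gives the second estimate in \eqref{eq:goal}.

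\emph{Step 3 (Surface energy).} On $(J_{y_k}\setminus J_{u_k})\cup\Sigma_k$ we have $|[y_k]|\le1$ by (c). By ($g2'$), this set contributes at most $C\eps$ to $E_k(y_k)$. By (c) and ($g2'$), the same is true of the sets in \eqref{eq:ex1} and \eqref{eq:ex2}.

Consider any other point of $J_{u_k}$. If $|[u_k]|\le\eps\delta$, both traces of $w_k$ lie in one open grid cube, and $[y_k]=[u_k]$. Otherwise $|[u_k]|>c_3\sqrt m\,\delta$, and each trace lies either in a ball $B_{t/2}(b_k^j)$ or outside all balls $B_{\lambda t}(b_k^j)$. If both lie in the same ball $B_{t/2}(b_k^j)$, then $[y_k]=[u_k]$. If both lie outside, then $|[y_k]|\le\sqrt m\,\delta$ by (b). In the remaining cases, $|[y_k]|\le t$ and $|[u_k]|\ge(\lambda-1)t$. Thus either $[y_k]=[u_k]$ or $c_3|[y_k]|\le|[u_k]|$. By ($g3'$), the surface density does not increase at such points. This proves \eqref{eq:goal}.
\end{proof}

\section{Existence and convergence of minimizers}\label{sec:app}

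In this section the functionals satisfy the assumptions of Theorem \ref{th:main} or those of Theorem \ref{th:unb}. For $h\in W^{1,p}(\Omega';\R^m)$, let $E^h(u):=E(u)$ if $u=h$ on $\Omega'\setminus\overline\Omega$, and $E^h(u):=+\infty$ otherwise.

\subsection{Existence}

\begin{theorem}[Existence of minimizers]
If $E$ is lower semicontinuous in $L^0(\Omega';\R^m)$, then $E^h$ attains its infimum.
\end{theorem}

\begin{proof}
We may assume that the infimum is finite. Theorem \ref{th:main} or \ref{th:unb} turns a minimizing sequence into one that converges in measure. Its limit satisfies the boundary condition, and is a minimizer by lower semicontinuity.
\end{proof}

\subsection{$\Gamma$-convergence}

Since $L^0(\Omega';\R^m)$ is separable and metrizable, every sequence of functionals on it has a $\Gamma$-convergent subsequence. For the identification of the limit under further assumptions, and for earlier results on the convergence of minima, see \cite{CDSZ,Fr} in the gradient case and \cite{FPS} in the symmetric case. The next theorem needs no information on the form of the limit.

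\begin{theorem}[Convergence of minimizers]
Let $h_k\rightharpoonup h$ in $W^{1,p}(\Omega';\R^m)$. Suppose that $E_k^{h_k}$ $\Gamma$-converges in $L^0(\Omega';\R^m)$ to a functional $F$, and that $\sup_k\inf E_k^{h_k}<\infty$. Then $F$ attains its infimum, and $\inf E_k^{h_k}\to\min F$. If moreover $E_k^{h_k}(u_k)-\inf E_k^{h_k}\to0$, then along a subsequence there are piecewise rigid motions $a_k$ such that $u_k-a_k$ converges in measure to a minimizer of $F$, and $E_k^{h_k}(u_k-a_k)\to\min F$.
\end{theorem}

\begin{proof}
Let $(u_k)_k$ be as in the statement. Every subsequence has a further subsequence along which we find $y_k=u_k-a_k\to u$ as in Theorem \ref{th:main} or \ref{th:unb}. For any $v\in L^0(\Omega';\R^m)$, the liminf inequality, \eqref{eq:main}, and a recovery sequence for $v$ give
\[
F(u)\le\liminf_{k\to\infty}E_k^{h_k}(y_k)\le\liminf_{k\to\infty}\inf E_k^{h_k}\le\limsup_{k\to\infty}\inf E_k^{h_k}\le F(v).
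\]
Hence $u$ minimizes $F$. Taking $v=u$ shows that the infima converge to $\min F$ along this subsequence, and so does $E_k^{h_k}(y_k)$ by \eqref{eq:main}. As the initial subsequence was arbitrary, the whole sequence of infima converges.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} {\sc S.~Almi, E.~Tasso}. \emph{A new proof of compactness in $G(S)BD$}. Adv.\ Calc.\ Var.\ {\bf 16} (2023).

\bibitem{Amb} {\sc L.~Ambrosio}. \emph{Existence theory for a new class of variational problems}. Arch.\ Ration.\ Mech.\ Anal.\ {\bf 111} (1990), 291--322.

\bibitem{AFP} {\sc L.~Ambrosio, N.~Fusco, D.~Pallara}. \emph{Functions of bounded variation and free discontinuity problems}. Oxford University Press, 2000.

\bibitem{CCS} {\sc F.~Cagnetti, A.~Chambolle, L.~Scardia}. \emph{Korn and Poincar\'e-Korn inequalities for functions with a small jump set}. Math.\ Ann.\ {\bf 383} (2022), 1179--1216.

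\bibitem{CDSZ} {\sc F.~Cagnetti, G.~Dal Maso, L.~Scardia, C.~I.~Zeppieri}. \emph{$\Gamma$-convergence of free-discontinuity problems}. Ann.\ Inst.\ H.\ Poincar\'e Anal.\ Non Lin\'eaire {\bf 36} (2019), 1035--1079.

\bibitem{CCF} {\sc A.~Chambolle, S.~Conti, G.~Francfort}. \emph{Korn-Poincar\'e inequalities for functions with a small jump set}. Indiana Univ.\ Math.\ J.\ {\bf 65} (2016), 1373--1399.

\bibitem{CC1} {\sc A.~Chambolle, V.~Crismale}. \emph{Compactness and lower semicontinuity in $GSBD$}. J.\ Eur.\ Math.\ Soc.\ {\bf 23} (2021), 701--719.

\bibitem{CC2} {\sc A.~Chambolle, V.~Crismale}. \emph{Equilibrium configurations for nonhomogeneous linearly elastic materials with surface discontinuities}. arXiv:2006.00480.

\bibitem{CC3} {\sc A.~Chambolle, V.~Crismale}. \emph{A general compactness theorem in $G(S)BD$}. arXiv:2210.04355.

\bibitem{DM} {\sc G.~Dal Maso}. \emph{Generalised functions of bounded deformation}. J.\ Eur.\ Math.\ Soc.\ {\bf 15} (2013), 1943--1997.

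\bibitem{DFT} {\sc G.~Dal Maso, G.~A.~Francfort, R.~Toader}. \emph{Quasistatic crack growth in nonlinear elasticity}. Arch.\ Ration.\ Mech.\ Anal.\ {\bf 176} (2005), 165--225.

\bibitem{DT} {\sc G.~Dal Maso, R.~Toader}. \emph{A new space of generalised functions with bounded variation motivated by fracture mechanics}. NoDEA Nonlinear Differential Equations Appl.\ {\bf 29} (2022).

\bibitem{Da} {\sc E.~B.~Davies}. \emph{Some norm bounds and quadratic form inequalities for Schr\"odinger operators.~II}. J.\ Operator Theory {\bf 12} (1984), 177--196.

\bibitem{Do} {\sc D.~Donati}. \emph{A new space of generalised vector-valued functions of bounded variation}. Preprint, 2024.

\bibitem{FeSt} {\sc W.~M.~Feldman, K.~Stinson}. \emph{Compactness for $GSBV^p$ via concentration-compactness}. arXiv:2501.16308.

\bibitem{FM} {\sc G.~A.~Francfort, J.-J.~Marigo}. \emph{Revisiting brittle fracture as an energy minimization problem}. J.\ Mech.\ Phys.\ Solids {\bf 46} (1998), 1319--1342.

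\bibitem{FrK} {\sc M.~Friedrich}. \emph{A piecewise Korn inequality in $SBD$ and applications to embedding and density results}. SIAM J.\ Math.\ Anal.\ {\bf 50} (2018), 3842--3918.

\bibitem{Fr} {\sc M.~Friedrich}. \emph{A compactness result in $GSBV^p$ and applications to $\Gamma$-convergence for free discontinuity problems}. Calc.\ Var.\ Partial Differential Equations {\bf 58} (2019); arXiv:1807.03647.

\bibitem{FPS} {\sc M.~Friedrich, M.~Perugini, F.~Solombrino}. \emph{$\Gamma$-convergence for free-discontinuity problems in linear elasticity: homogenization and relaxation}. arXiv:2010.05461.

\bibitem{FrSo} {\sc M.~Friedrich, F.~Solombrino}. \emph{Quasistatic crack growth in 2d-linearized elasticity}. Ann.\ Inst.\ H.\ Poincar\'e Anal.\ Non Lin\'eaire {\bf 35} (2018), 27--64.

\bibitem{LR} {\sc T.~Leighton, S.~Rao}. \emph{Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms}. J.\ ACM {\bf 46} (1999), 787--832.

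\end{thebibliography}

\end{document}
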